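\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}_{g,n}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\MFs}{\mathcal{MF}^{*}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\HB}{\operatorname{HB}}
\newcommand{\CHB}{\overline{\operatorname{HB}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}^{\pm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nested horoballs in Teichm\"uller space]
{Nested horoballs in Teichm\"uller space and the theorem of Su and Tan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
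Su and Tan proved that a $C^1$-diffeomorphism of Teichm\"uller space which sends
horospheres to horospheres comes from the extended mapping class group. We give a
short proof, valid for all homeomorphisms. It rests on the observation that two
measured foliations have intersection number zero exactly when their horoballs
contain a common horoball. Royden's Theorem follows in a few more lines.
\end{abstract}

\maketitle

\noindent AMS Mathematics Subject Classification: 32G15; 30F60; 57K20.

\noindent Keywords: Extremal length; horoball; complex of curves; Teichm\"uller space.

\section{Introduction}

The purpose of this paper is to give a simple proof that the horospheres of
Teichm\"uller space determine the mapping class group. The argument uses Minsky's
inequality, with its case of equality, to reach the complex of curves directly.

\subsection{Background}
Let $S=S_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures, where
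$3g-3+n\ge 2$, and let $\T$ be its Teichm\"uller space. Each non-zero measured
foliation $F$ has an extremal length function $X\mapsto\Ext_X(F)$ on $\T$. The level
sets of these functions are the \emph{horospheres}, and the sub-level sets are the
\emph{horoballs}. The extended mapping class group $\Mod(S)$ permutes the horospheres.
Su and Tan \cite{ST} showed that no other $C^1$-diffeomorphism does.

\subsection{Main theorems}

\begin{definition}
A homeomorphism $f:\T\to\T$ \emph{preserves horospheres} if it maps each horosphere
onto a horosphere. Nothing is assumed about $f^{-1}$.
\end{definition}

We prove the theorem of Su and Tan without the hypothesis of differentiability.

\begin{theorem}\label{thm:main}
Let $3g-3+n\ge2$. Every homeomorphism of $\T$ that preserves horospheres is induced by
an element of the extended mapping class group. For $(g,n)=(1,2)$ the group is that of
$S_{0,5}$, acting on $\mathcal T_{1,2}\cong\mathcal T_{0,5}$.
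\end{theorem}

\begin{remark}\label{rem:12}
The last sentence is needed, here as well as in \cite{ST}. Dividing by the
hyperelliptic involution gives the classical isometry
$\mathcal T_{1,2}\cong\mathcal T_{0,5}$. Pull-back identifies the quadratic
differentials and the measured foliations of the two surfaces and doubles extremal
lengths, so the two spaces have the same horospheres. The group $\Mod(S_{0,5})$ is
transitive on curves, whereas $\Mod(S_{1,2})$ never takes a separating curve to a
non-separating one (see \cite{Luo}). Since the case $(1,2)$ is the same statement as
the case $(0,5)$, we assume in all proofs that $(g,n)\ne(1,2)$.
\end{remark}

The simplification comes from the following criterion, which holds for all foliations.

\begin{proposition}\label{prop:zero}
For non-zero measured foliations $F$ and $G$, we have $i(F,G)=0$ if and only if the set
$\{X\in\T\mid \Ext_X(F)\le1,\ \Ext_X(G)\le 1\}$ contains a closed horoball.
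\end{proposition}

Let us outline the proof of Theorem \ref{thm:main}. We label horospheres by measured
foliations, so that $f$ induces a map $f_*$ on foliations. Invariance of domain shows
that $f_*$ is a bijection, and Proposition \ref{prop:zero} shows that it preserves zero
intersection. It therefore acts on the complex of curves, and after composing with a
mapping class we may assume that it fixes the projective class of each curve. One pair
of tangent horospheres through $X$ then forces $f(X)=X$.

The plan of passing through the complex of curves is that of Ivanov \cite{Iv01} and of
Su and Tan, and like them we use the theorem of Ivanov, Korkmaz and Luo on its
automorphisms. From \cite{ST} we also take the ideas of studying inclusions of
horoballs, of estimating extremal length at a point where Minsky's inequality is sharp,
and of using a tangent horosphere to tell the two sides of a horosphere apart.
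Recognizing curves by their null sets goes back to \cite{Iv01}; see also Miyachi
\cite{Miy} and Ohshika--Papadopoulos \cite{OP}. Our Lemma \ref{lem:curves} is a variant
of their arguments that needs no dimension count.

The proof in \cite{ST} works with indecomposable foliations. It uses the ergodic
decomposition, an approximation theorem of Lenzhen and Masur, a lemma of Walsh,
estimates along the horocycle flow, Gardiner's variational formula, triples of tangent
horospheres, and a density theorem of Masur for Teichm\"uller geodesics. None of these
is needed here, and no result of \cite{ST} is used. It is remarked in \cite{ST} that
smoothness can be dropped if $f^{-1}$ is also assumed to preserve horospheres; in our
proof this is a conclusion.

We do not use Royden's Theorem \cite{Ro,EK} either. As in \cite{ST}, it can be recovered
as an application.

\begin{theorem}[Royden]\label{thm:royden}
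Let $3g-3+n\ge2$. With the same convention for $(g,n)=(1,2)$, all isometries of the
Teichm\"uller metric come from the extended mapping class group.
\end{theorem}

\subsection{Organization of the article}
The classical results that we quote are stated in \S\ref{sec:pre}.
Proposition \ref{prop:zero} is proved in \S\ref{sec:horo}, and Theorem \ref{thm:main} in
\S\ref{sec:homeo}. The application to isometries is in \S\ref{sec:royden}.

\section{Preliminaries}\label{sec:pre}

\subsection{Measured foliations}\label{sec:MF}
Let $\MF$ be the space of measured foliations on $S$ and put $\MFs=\MF\setminus\{0\}$.
Let $\mathcal S$ be the set of isotopy classes of essential non-peripheral simple closed
curves. The \emph{weighted curves} $t\alpha$, with $t>0$ and $\alpha\in\mathcal S$, are
dense in $\MF$. The intersection number $i$ is continuous, symmetric and homogeneous in
each variable, and $i(F,F)=0$ \cite{FLP}.

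Two foliations $F,G$ are \emph{transverse} if $i(F,K)+i(G,K)>0$ for all $K\in\MFs$;
taking $K=F$ gives $i(F,G)>0$. The foliations transverse to a given $F\in\MFs$ are
dense in $\MF$. Indeed, uniquely ergodic foliations are dense \cite{Ma}, and such a
foliation has zero intersection only with its own multiples.

We fix a complete hyperbolic metric of finite area on $S$ and identify $\MF$ with the
space of compactly supported measured geodesic laminations \cite{Le}. We use the
following standard facts \cite{CEG,CB}.
\begin{itemize}
\item[(L1)] $i(F,G)=0$ if and only if no leaf of $F$ crosses a leaf of $G$. In that case
the sum $F+G\in\MF$ is defined, and $i(F+G,\cdot)=i(F,\cdot)+i(G,\cdot)$.
\item[(L2)] A measured lamination which crosses no curve of a pants decomposition is a
weighted sum of those curves.
\item[(L3)] The support of a measured lamination is a finite disjoint union of minimal
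laminations. A minimal component $\lambda$ which is not a closed geodesic fills a
subsurface $W$ with geodesic boundary, possibly $W=S$. If $G\in\MF$ does not cross
$\lambda$, then every leaf of $G$ meeting the interior of $W$ belongs to $\lambda$.
\end{itemize}
For the last assertion, recall that $\lambda$ cuts $W$ into ideal polygons,
once-punctured ideal polygons and crowns. A leaf of $G$ meeting the interior of one of
these regions would be asymptotic to a leaf of $\lambda$. Its closure is minimal, so it
would equal $\lambda$, which is absurd.

\subsection{Quadratic differentials and extremal length}
By the theorem of Hubbard and Masur \cite{HM}, for $X\in\T$ and $F\in\MF$ there is a
unique integrable holomorphic quadratic differential $q_X(F)$ on $X$ with vertical
foliation $F$. It depends continuously on $(X,F)$, and its area is $\Ext_X(F)$. We write
\[
\ell_X(F)=\Ext_X(F)^{1/2},\qquad \Sigma_X=\{F\in\MF\mid \ell_X(F)=1\}.
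\]
The function $\ell$ is continuous on $\T\times\MF$, homogeneous of degree one in $F$,
and positive for $F\neq0$. Hence $\Sigma_X$ is a topological sphere of dimension
$6g-7+2n$, in which weighted curves are dense.

For $F\in\MFs$, let $R^F_t(X)$ be the point at time $t$ on the Teichm\"uller geodesic
defined by $q_X(F)$. This is a continuous flow on $\T$, and
\begin{equation}\label{eq:flow}
\ell_{R_t^F(X)}(F)=e^{-t}\ell_X(F),\qquad d\big(X,R_t^F(X)\big)=|t|,
\end{equation}
where $d$ is the Teichm\"uller distance.

We call $F$ and $G$ \emph{conjugate at $X$} if $F,G\in\Sigma_X$ and $i(F,G)=1$.

\begin{theorem}[Minsky \cite{Mi}, Gardiner--Masur \cite{GM}]\label{thm:GM}\
\begin{enumerate}
\item $i(F,G)\le\ell_X(F)\,\ell_X(G)$ for all $F,G\in\MF$ and $X\in\T$.
\item Each $F\in\Sigma_X$ has exactly one conjugate at $X$, namely the horizontal
foliation of $q_X(F)$.
\item Two foliations are conjugate at no more than one point. If they are transverse
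and have intersection number $1$, then they are conjugate at some point.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Minsky's inequality and its case of equality. Part (3) says that
a transverse pair is the pair of vertical and horizontal foliations of a unique
quadratic differential.

\subsection{Complex of curves and mapping class group}
The group $\Mod(S)$ acts on $\T$ and $\MF$, and $\ell_{\phi X}(\phi F)=\ell_X(F)$. An
automorphism of the complex of curves $\mathcal C(S)$ is the same thing as a bijection
of $\mathcal S$ preserving the relation $i(\alpha,\beta)=0$ in both directions.

\begin{theorem}[Ivanov \cite{Iv97}, Korkmaz \cite{Ko}, Luo \cite{Luo}]\label{thm:IKL}
If $3g-3+n\ge2$ and $(g,n)\ne(1,2)$, then $\Mod(S)$ maps onto the automorphism group of
$\mathcal C(S)$.
\end{theorem}

\section{The geometry of horospheres}\label{sec:horo}

\subsection{Horoballs and horospheres}
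For $F\in\MFs$ we set
\[
\HS(F)=\{X\mid\ell_X(F)=1\},\qquad \HB(F)=\{X\mid \ell_X(F)<1\},
\]
and $\CHB(F)=\HB(F)\cup\HS(F)$. Rescaling $F$ changes the level, so every horosphere
and every horoball is of this form. Note that $X\in\HS(F)$ if and only if
$F\in\Sigma_X$.

\begin{lemma}\label{lem:top}
Let $F\in\MFs$.
\begin{enumerate}
\item The complement of $\HS(F)$ has two components, $\HB(F)$ and
$\T\setminus\CHB(F)$. Each has boundary $\HS(F)$.
\item If $F_k\to F$ in $\MFs$, then $\HS(F)$ is the set of limits of convergent
sequences $X_k\in\HS(F_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:flow}, the map $(X,t)\mapsto R_t^F(X)$ is a homeomorphism from
$\HS(F)\times\mathbb R$ to $\T$, under which the function $\ell(F)$ becomes $e^{-t}$.
Since $\T$ is connected, so is $\HS(F)$, and the claim follows.

(2) Such limits lie in $\HS(F)$ by continuity. Conversely, let $X\in\HS(F)$ and
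$t_k=\log\ell_X(F_k)$. Then $t_k\to0$, so by \eqref{eq:flow} the points
$R_{t_k}^{F_k}(X)\in\HS(F_k)$ converge to $X$.
\end{proof}

\subsection{Relation between horospheres}

\begin{lemma}\label{lem:order}
For $F,G\in\MFs$ the following are equivalent:
\begin{enumerate}
\item $\HS(G)\subset\CHB(F)$;
\item $i(F,K)\le i(G,K)$ for all $K\in\MF$;
\item $\CHB(G)\subset\CHB(F)$.
\end{enumerate}
If these conditions hold and $\HS(F)$ meets $\HS(G)$, then $F=G$.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. By density and scaling, we may assume that $K$ is transverse to $G$
and $i(G,K)=1$. Then $G$ and $K$ are conjugate at some point $X$. Since $X\in\HS(G)$,
\[
i(F,K)\le\ell_X(F)\,\ell_X(K)\le1=i(G,K).
\]

$(2)\Rightarrow(3)$. Given $X\in\T$, let $K$ be the conjugate of $F/\ell_X(F)$ at $X$.
Then
\begin{equation}\label{eq:chain}
\ell_X(F)=i(F,K)\le i(G,K)\le\ell_X(G).
\end{equation}

The implication $(3)\Rightarrow(1)$ is trivial. Finally, if $X\in\HS(F)\cap\HS(G)$, then
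all terms in \eqref{eq:chain} equal $1$. Thus $F$ and $G$ are both conjugate to $K$ at
$X$, and $F=G$.
\end{proof}

In particular, $\HS(F)=\HS(G)$ only when $F=G$.

\begin{proof}[Proof of Proposition \ref{prop:zero}]
If $i(F,G)=0$, then $\CHB(F+G)\subset\CHB(F)\cap\CHB(G)$ by (L1) and
Lemma \ref{lem:order}. Conversely, if $\CHB(K)\subset\CHB(F)\cap\CHB(G)$, then two
applications of Lemma \ref{lem:order} give
\[
i(F,G)\le i(K,G)\le i(K,K)=0.\qedhere
\]
\end{proof}

\section{Horosphere-preserving homeomorphisms}\label{sec:homeo}

Let $f:\T\to\T$ be a homeomorphism that preserves horospheres. Since a horosphere
determines its foliation, the formula
\[
f(\HS(F))=\HS(f_*F)
\]
defines an injective map $f_*:\MFs\to\MFs$. It sends $\Sigma_X$ into $\Sigma_{f(X)}$ for
every $X$.

\subsection{The action on measured foliations}

\begin{lemma}\label{lem:bij}
For every $X$, the map $f_*:\Sigma_X\to\Sigma_{f(X)}$ is a homeomorphism. Consequently
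$f_*$ is a bijection of $\MFs$.
\end{lemma}

\begin{proof}
Let $F_k\to F$ in $\Sigma_X$, and suppose that $f_*F_k\to G$ along a subsequence. Since
$f$ is a homeomorphism, Lemma \ref{lem:top}(2) gives $f(\HS(F))=\HS(G)$, that is,
$G=f_*F$. As $\Sigma_{f(X)}$ is compact, this proves continuity. By invariance of
domain, a continuous injection between spheres of the same positive dimension is a
homeomorphism. Finally, the spheres $\Sigma_{f(X)}$, $X\in\T$, cover $\MFs$.
\end{proof}

\begin{lemma}\label{lem:side}
We have $f(\HB(F))=\HB(f_*F)$ for every $F\in\MFs$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:top}(1), $f$ then maps $\T\setminus\HB(F)$ onto
$\CHB(f_*F)$. Choose $X\in\HS(F)$ and let $G$ be the conjugate of $F$ at $X$. By
Minsky's inequality, $\HS(G)$ is disjoint from $\HB(F)$. Hence
$\HS(f_*G)\subset\CHB(f_*F)$. The horospheres $\HS(f_*F)$ and $\HS(f_*G)$ meet at
$f(X)$, so Lemma \ref{lem:order} gives $f_*F=f_*G$. Thus $F=G$, contrary to $i(F,G)=1$.
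\end{proof}

By these two lemmas $f$ permutes the closed horoballs, with
$f(\CHB(F))=\CHB(f_*F)$. Proposition \ref{prop:zero} now yields:

\begin{corollary}\label{cor:zero}
For $F,G\in\MFs$, we have $i(F,G)=0$ if and only if $i(f_*F,f_*G)=0$.
\end{corollary}

\subsection{The action on the complex of curves}
The \emph{null set} of $F\in\MFs$ is $\N(F)=\{G\in\MFs\mid i(F,G)=0\}$.

\begin{lemma}\label{lem:curves}
A foliation $F\in\MFs$ is a weighted curve if and only if
\begin{itemize}
\item[(a)] $\N(F)$ contains two foliations with positive intersection number, and
\item[(b)] $\N(F)$ is not properly contained in another null set.
\end{itemize}
Two weighted curves have the same null set if and only if they are proportional.
\end{lemma}

\begin{proof}
Let $\alpha\in\mathcal S$. Extend it to a pants decomposition
$\alpha=\alpha_1,\dots,\alpha_m$, where $m=3g-3+n\ge2$. For each $j\ge2$, choose a curve
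$\gamma_j$ that crosses $\alpha_j$ and no other $\alpha_k$. All the curves $\alpha_j$
and $\gamma_j$ lie in $\N(\alpha)$, and the pair $\alpha_2,\gamma_2$ shows that $\alpha$
satisfies (a). If $\N(\alpha)\subset\N(G)$, then $G=\sum t_j\alpha_j$ by (L2), and
$i(G,\gamma_j)=0$ forces $t_j=0$ for $j\geq2$. Therefore
\begin{equation}\label{eq:null}
\N(\alpha)\subset\N(G)\quad\Longrightarrow\quad G\in\mathbb R_{+}\alpha .
\end{equation}
This proves (b) for weighted curves, as well as the last assertion.

Conversely, suppose that $F$ satisfies (a) and (b). We claim that
$\N(F)\subset\N(\beta)$ for some $\beta\in\mathcal S$. Let $\lambda$ be a minimal
component of $F$. If $\lambda$ is a closed geodesic, take $\beta=\lambda$. Otherwise let
$W$ be the subsurface that it fills. If $W=S$, then by (L3) all elements of $\N(F)$ have
support $\lambda$, which contradicts (a). So $W$ has a boundary curve $\beta$, and by
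(L3) no element of $\N(F)$ crosses $\beta$. This proves the claim. Now (b) gives
$\N(F)=\N(\beta)$, and \eqref{eq:null} gives $F\in\mathbb R_+\beta$.
\end{proof}

The lemma refers only to the relation $i=0$, which the bijection $f_*$ preserves in both
directions. Hence:

\begin{corollary}\label{cor:complex}
The map $f_*$ permutes the rays $\mathbb R_+\alpha$, $\alpha\in\mathcal S$, and this
permutation is an automorphism of $\mathcal C(S)$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:IKL}, the automorphism in Corollary \ref{cor:complex} is induced by
some $\phi\in\Mod(S)$. After replacing $f$ by $\phi^{-1}\circ f$, we may assume that
$f_*$ sends each weighted curve to a multiple of itself. Fix $X\in\T$ and put $Y=f(X)$.
We show that $Y=X$.

The maps $f_*$ and $F\mapsto F/\ell_Y(F)$ from $\Sigma_X$ to $\Sigma_Y$ are continuous
and agree on weighted curves. By density,
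\begin{equation}\label{eq:radial}
f_*F=F/\ell_Y(F)\qquad\text{for all }F\in\Sigma_X.
\end{equation}

There exists $F\in\Sigma_X\cap\Sigma_Y$. Otherwise, since $\Sigma_X$ is connected, we
would have $\ell_Y<\ell_X$ on all of $\MFs$, or $\ell_X<\ell_Y$ on all of $\MFs$. In the
first case a pair conjugate at $X$ would violate Minsky's inequality at $Y$, and the
second case is symmetric.

Let $G$ be the conjugate of this $F$ at $X$, and put $c=\ell_Y(G)$. By
\eqref{eq:radial}, $f_*F=F$ and $f_*G=G/c$. Minsky's inequality at $Y$ gives $c\ge1$.
The same inequality shows that $\HS(F)$ is disjoint from $\HB(G)$. Applying $f$ and
Lemma \ref{lem:side}, we find that $\HS(F)$ is disjoint from $\HB(G/c)$. Since
$X\in\HS(F)$, this means that $1/c=\ell_X(G/c)\ge1$. Hence $c=1$.

Thus $F$ and $G$ are conjugate both at $X$ and at $Y$. By Theorem \ref{thm:GM}(3),
$X=Y$. \qed

\section{A proof of Royden's Theorem}\label{sec:royden}

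This section is not needed for Theorem \ref{thm:main}. For $F\in\Sigma_X$, let $U_X(F)$
be the union, over $t>0$, of the open metric balls with center $R_t^F(X)$ and radius
$t$. The inequality $\ell_Z(F)\le e^{d(Z,Z')}\ell_{Z'}(F)$ (see \cite{Ke}) and
\eqref{eq:flow} give $U_X(F)\subset\HB(F)$. Fortier Bourque and Rafi proved that
$U_X(F)=\HB(F)$ when $F$ is a weighted curve \cite[Lemma 3.3 and its proof]{FBR}.

\begin{proof}[Proof of Theorem \ref{thm:royden}]
Let $f$ be an isometry of $\T$ onto itself, let $X\in\T$ and put $Y=f(X)$. By
Teichm\"uller's theorem, the geodesic rays from $X$ are the rays $t\mapsto R_t^F(X)$
with $F\in\Sigma_X$, and $F\mapsto R_1^F(X)$ is a homeomorphism from $\Sigma_X$ onto the
unit sphere about $X$. The action of $f$ on rays therefore defines a homeomorphism
$\psi:\Sigma_X\to\Sigma_Y$ such that $f(U_X(F))=U_Y(\psi F)$.

If $F\in\Sigma_X$ is a weighted curve, it follows that $f(\HB(F))\subset\HB(\psi F)$. By
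density and continuity, $f(\HB(F))\subset\CHB(\psi F)$ for every $F\in\Sigma_X$. Taking
closures gives $f(\CHB(F))\subset\CHB(\psi F)$, and the same argument for $f^{-1}$ gives
the reverse inclusion. Passing to boundaries, we get $f(\HS(F))=\HS(\psi F)$. As $X$ is
arbitrary, $f$ preserves horospheres, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
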